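\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Sharp Hardy principle in general magnetic fields]{The sharp Hardy uncertainty principle for covariant Schr\"odinger flows with general magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B60, 35Q41, 35J10}
\keywords{Schr\"odinger equation, magnetic fields, uncertainty principle, unique continuation}

\begin{abstract}
We find the optimal threshold in the Hardy uncertainty principle for electromagnetic Schr\"odinger equations in all dimensions $n\geq2$. The magnetic field is only required to satisfy $b=\limsup_{|x|\to\infty}|x^tB|/|x|<\pi$, and the threshold is $\alpha\beta=4\sin b/b$. The time-dependent part of the electric potential may tend to zero at infinity arbitrarily slowly. Boundedness alone is not enough: we construct a smooth bounded complex potential with a nonzero solution that has compact support at two different times.
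\end{abstract}
\maketitle

\section{Introduction}

We consider solutions $u\in\mathcal C([0,1];L^2(\R^n))$ of
\begin{equation}\label{eq:main}
\partial_tu=i(\Delta_A+V)u,\qquad \nabla_A=\nabla-iA,\quad \Delta_A=\nabla_A\cdot\nabla_A,
\end{equation}
where $A=A(x)$ is a real vector field and $V=V(x,t)$ is bounded and complex-valued. The question is for which $\alpha,\beta>0$ the condition
\begin{equation}\label{eq:decay}
\big\|e^{|x|^2/\beta^2}u(0)\big\|+\big\|e^{|x|^2/\alpha^2}u(1)\big\|<\infty
\end{equation}
forces $u\equiv0$. Throughout, $\|\cdot\|$ is the norm of $L^2(\R^n)$. For the free equation the answer is $\alpha\beta\leq4$, which is a form of Hardy's uncertainty principle; see the survey \cite{FM}.

For $A=0$, Escauriaza, Kenig, Ponce and Vega proved uniqueness when $\alpha\beta<2$ in \cite{EKPV1}, and in the optimal range $\alpha\beta<4$ in \cite{EKPV2}. They assume either that $V$ tends to zero at infinity, in the sense of \eqref{eq:V2} below, or that $V=V_1(x)+V_2(x,t)$ with $V_1$ real and $V_2$ of Gaussian decay.

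The magnetic results concern potentials of the second kind. Let $B_{jk}=\partial_jA_k-\partial_kA_j$ be the magnetic field. Barcel\'o, Fanelli, Guti\'errez, Ruiz and Vilela \cite{BFGRV} obtained the range $\alpha\beta<2$ assuming that $x^tB$ is bounded and that
\begin{equation}\label{eq:kernel}
\xi^tB(x)\equiv0\quad\text{for some fixed unit vector }\xi.
\end{equation}
In the plane, \eqref{eq:kernel} means $B=0$. Cassano and Fanelli \cite{CF1} reached $\alpha\beta<4$ with the same conditions on $B$. In \cite{CF2} they added, in even dimensions, a uniform field of strength $b<\pi/2$, and found the threshold $4\sin b/b$. Both papers ask whether \eqref{eq:kernel} is needed. Recently Fanelli, Song, Wang, Zheng and Zhou \cite{FSWZZ}, who also allow variable metrics, replaced \eqref{eq:kernel} by smallness of $\xi^tB$, in a range of $\alpha\beta$ contained in $\alpha\beta<2$. For static real potentials they dispensed with it under super-Gaussian decay.

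We remove \eqref{eq:kernel} altogether and determine the optimal range. We work in the Cronstr\"om gauge, and assume that
\begin{equation}\label{eq:A}
A(x)=A_0(x)+\int_0^1\Psi(sx)\,ds,\qquad x\cdot A_0(x)=x\cdot\Psi(x)=0 .
\end{equation}
Here $\Psi$ and $A_0$ are real Borel vector fields, $\Psi$ is locally bounded, and $A_0$ is homogeneous of degree $-1$ and bounded on the unit sphere. Away from the origin $\Psi=x^tB$, that is, $\Psi_k=\sum_jx_jB_{jk}$. Every $\mathcal C^1$ potential, and every potential admitted in \cite{BFGRV}, takes this form with $A_0=0$ after a gauge transformation, which does not change $|u|$. The term $A_0$ allows for Aharonov--Bohm potentials. We set
\[
b:=\limsup_{|x|\to\infty}\frac{|\Psi(x)|}{|x|},
\]
and read $\sin b/b$ as $1$ if $b=0$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\geq2$, and let $A$ satisfy \eqref{eq:A} with $b<\pi$. Let $V=V_1(x)+V_2(x,t)$, where $V_1$ is real and bounded, $V_2$ is complex and bounded, and
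\begin{equation}\label{eq:V2}
\lim_{\rho\to\infty}\int_0^1\|V_2(\cdot,t)\|_{L^\infty(|x|>\rho)}\,dt=0 .
\end{equation}
If $u\in\mathcal C([0,1];L^2(\R^n))$ solves \eqref{eq:main} and satisfies \eqref{eq:decay} with
\begin{equation}\label{eq:range}
\alpha\beta<4\,\frac{\sin b}{b},
\end{equation}
then $u\equiv0$.
\end{theorem}

\begin{remark}
If $x^tB$ is bounded, or if $B$ tends to zero at infinity, then $b=0$ and the range is $\alpha\beta<4$. So Theorem \ref{thm:main} contains the uniqueness theorems of \cite{BFGRV,CF1}, without \eqref{eq:kernel}, with $n=2$ included, and with \eqref{eq:V2} in place of Gaussian decay. It also extends the result of \cite{CF2} on uniform fields to non-uniform fields, to odd dimensions and to all $b<\pi$.
\end{remark}

None of the conditions \eqref{eq:range}, $b<\pi$ and \eqref{eq:V2} can be dispensed with.

\begin{theorem}\label{thm:sharp}
Let $n\geq2$.
\begin{enumerate}
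\item[(i)] If $0\leq b<\pi$ and $\alpha\beta\geq4\sin b/b$, there are $A$ as in \eqref{eq:A} with $|\Psi|=b|x|$ a.e., a potential $V=O(\jb x^{-2})$, and a nonzero solution of \eqref{eq:main} satisfying \eqref{eq:decay}.
\item[(ii)] There are $A$ as in \eqref{eq:A} with $|\Psi|=\pi|x|$ a.e.\ and a nonzero solution of \eqref{eq:main}, with $V=0$, such that $u(0),u(1)\in\mathcal C_0^\infty(\R^n)$.
\item[(iii)] Let $A=0$ and $k\in\mathbb N$. There are a smooth bounded $V:\R^n\times[0,1]\to\C$ and a nonzero solution $u\in\mathcal C([0,1];L^2(\R^n))$ of \eqref{eq:main} such that $u(0)$ and $u(1)$ are supported in the unit ball and $\sup_t\|\jb x^ku(t)\|<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) adapts the examples in \cite{EKPV2,CF2}; for endpoint examples with real potentials see \cite{CF1,FS}. In (i) and (ii) the field may be taken uniform if $n$ is even. If $n$ is odd and $b>0$, our $A$ is discontinuous on a subspace of codimension two.

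Part (iii), which also holds for $n=1$, shows that there is no two-time uniqueness theorem for general bounded potentials, whatever decay is imposed at the two times. We have not found this in the literature. We do not decide whether such an example exists with $V$ real.
\end{remark}

The solution in (iii) decays only polynomially at intermediate times. The next theorem, which is the principal step towards Theorem \ref{thm:main}, shows that this is the only obstruction.

\begin{theorem}\label{thm:cond}
Let $n\geq2$, and let $A$ satisfy \eqref{eq:A} with $b<\pi$. There is a constant $C_b$, depending only on $b$, with the following property. Let $V\in L^\infty(\R^n\times[0,1];\C)$ be arbitrary, and let $u\in\mathcal C([0,1];L^2(\R^n))$ solve \eqref{eq:main} and satisfy \eqref{eq:decay} and \eqref{eq:range}. If
\[
\sup_{0\leq t\leq1}\|\jb x^{N+1}u(t)\|<\infty\quad\text{for some }N\geq C_b\big(1+\|V\|_{L^\infty}^2\big),
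\]
then $u\equiv0$.
\end{theorem}

Condition \eqref{eq:kernel} enters \cite{BFGRV,CF1} because the center of the Gaussian weight is moved in the direction $\xi$. We use only radial weights, which see no component of $B$ other than $x^tB$. The argument runs as follows:
\begin{itemize}
\item we prove a convexity estimate for general radial weights (Proposition \ref{prop:conv}), by the conjugation method of \cite{EKPV1,EKPV2};
\item we use it to pass from polynomial decay to some Gaussian decay (Lemma \ref{lem:poly});
\item we show that Gaussian decay persists along continuous families of admissible rates (Lemma \ref{lem:cont}), which replaces the iteration of \cite{EKPV2};
\item under \eqref{eq:range} one such family blows up at an interior time, and Theorem \ref{thm:cond} follows;
\item we derive polynomial decay from \eqref{eq:V2} (Proposition \ref{prop:trunc}), which gives Theorem \ref{thm:main}.
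\end{itemize}

\section{Preliminaries}

We write $r=|x|$, $\jb x=(1+r^2)^{1/2}$, and $L^pL^2=L^p([0,1];L^2(\R^n))$. We fix a radial $\chi\in\mathcal C_0^\infty(\R^n)$ equal to $1$ on the unit ball, and put $\chi_k(x)=\chi(x/k)$. In Sections 2--4, $A$ satisfies \eqref{eq:A} with $b<\pi$. Thus for each $\eps>0$
\begin{equation}\label{eq:Psi}
|\Psi(x)|^2\leq(b^2+\eps)r^2+C_\eps .
\end{equation}

\subsection{Self-adjointness}
Let $H^1_A$ be the closure of $\mathcal C_0^\infty(\R^n\setminus\{0\})$ in the norm $\|f\|+\|\nabla_Af\|$. Let $-\Delta_A$ be the self-adjoint operator of the form $\|\nabla_Af\|^2$ on $H_A^1$, and let $H^2_A$ be its domain. If $A_0=0$ this is the usual realization, because points have zero capacity for $n\geq2$.

Bounded Lipschitz functions multiply $H^1_A$ into itself, $\mathcal C_0^\infty$ functions multiply $H^2_A$ into itself, and the Leibniz rule holds. Since $x\cdot A=0$, the radial component of $\nabla_Af$ is $f_r$. Testing $-\Delta_Af$ against $w^2f$ gives
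\begin{equation}\label{eq:cacc}
\|w\nabla_Af\|^2\leq2\|wf\|\,\|w\Delta_Af\|+4\|f\nabla w\|^2,\qquad f\in H^2_A,
\end{equation}
for bounded Lipschitz $w\geq0$. By truncation it holds for locally Lipschitz $w\geq0$ when the norms on the right are finite.

We also need the equation with a source $F\in L^2L^2$,
\begin{equation}\label{eq:inh}
\partial_tu=i(\Delta_A+V)u+F,\qquad \|V\|_{L^\infty}\leq M .
\end{equation}
A solution is a function $u\in\mathcal C([0,1];L^2)$ satisfying Duhamel's formula. It is determined by $F$ and its value at any one time, and $\sup_t\|u(t)\|\leq e^M(\|u(0)\|+\|F\|_{L^2L^2})$. For a weight $w(x)$ and a solution $u$ with source $F$ we put
\[
\mathcal N_w(u):=\|wu(0)\|+\|wu(1)\|+\|wF\|_{L^2L^2}.
\]

\subsection{The virial identity}
Let $\psi$ be a real smooth function of $|x|^2$. Write $\nabla\psi=\mu x$ and $T_\psi=2\nabla\psi\cdot\nabla_A+\Delta\psi$. The Hessian $D^2\psi$ has eigenvalue $\psi_{rr}$ in the radial direction and $\mu$ in the tangential ones. The following identity is known for regular $A$ \cite{FV}; we prove it in our setting.

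\begin{lemma}\label{lem:virial}
If $f\in H^2_A$ has compact support, then
\begin{equation}\label{eq:virial}
2\Re\jb{-\Delta_Af,T_\psi f}=4\int\nabla_Af\cdot D^2\psi\,\overline{\nabla_Af}-\int\Delta^2\psi|f|^2-4\Im\int\mu f\,\Psi\cdot\overline{\nabla_Af}.
\end{equation}
This holds for all $f\in H^2_A$ if $\mu\Psi$ and the derivatives of $\psi$ of orders $1$ to $4$ are bounded.
\end{lemma}

\begin{proof}
For the first claim we may assume that $\psi$ has compact support. For small $s$, let $\phi_s(x)=x+s\nabla\psi=(1+s\mu)x$ and $f_s=f\circ\phi_s$. Since $A$ is tangential, \eqref{eq:A} gives
\[
\Gamma_s:=D\phi_s\,(A\circ\phi_s)-A=(1+s\mu)A\big((1+s\mu)x\big)-A(x)=\int_1^{1+s\mu}\Psi(\tau x)\,d\tau .
\]
By Lebesgue differentiation along rays, $\Gamma_s/s\to\mu\Psi$ boundedly and a.e.\ as $s\to0$. By the chain rule and density, $f_s\in H^1_A$,
\[
\nabla_Af_s=D\phi_s\,\big((\nabla_Af)\circ\phi_s\big)+i\Gamma_sf_s,
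\]
and $(f_s-f)/s\to\nabla\psi\cdot\nabla_Af$ in $L^2$. Expanding the square and changing variables in the leading term, we get $\|\nabla_Af_s\|^2-\|\nabla_Af\|^2=sJ+o(s)$, where
\[
J=2\int\nabla_Af\cdot D^2\psi\,\overline{\nabla_Af}-\int\Delta\psi|\nabla_Af|^2-2\Im\int\mu f\,\Psi\cdot\overline{\nabla_Af}.
\]
On the other hand, $\|\nabla_Af_s\|^2-\|\nabla_Af\|^2\geq2\Re\jb{-\Delta_Af,f_s-f}$ for both signs of $s$. Hence $J=2\Re\jb{-\Delta_Af,\nabla\psi\cdot\nabla_Af}$. Adding
\[
\Re\jb{-\Delta_Af,(\Delta\psi)f}=\int\Delta\psi|\nabla_Af|^2-\tfrac12\int\Delta^2\psi|f|^2
\]
and doubling gives \eqref{eq:virial}. The second claim follows because $\chi_kf\to f$ in $H^2_A$.
\end{proof}

\subsection{Convexity with radial weights}
We call \emph{admissible} a real smooth function $\varphi$ of $(|x|^2,t)$, $0\leq t\leq1$, such that
\[
\varphi(0,t)=0,\qquad \mu:=\varphi_r/r\ \text{ is positive and bounded},\qquad \varphi_{rr}\geq-\tfrac12\varphi_r^2 .
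\]
Let $\nu=-\varphi_t/\varphi_r$ be the velocity of its level sets. It is a smooth odd function of $r$. We define the locally bounded function
\begin{gather}
Q:=-(\nu_t+\nu\nu_r)\varphi_r+4\varphi_{rr}\varphi_r^2-\mu|\Psi|^2-2\nu_r^2-E,\label{eq:Q}\\
E:=(\Delta\varphi)^2+2\nabla\varphi\cdot\nabla\Delta\varphi+\Delta^2\varphi .\nonumber
\end{gather}
For weights of the form $\varphi=\Phi(r/y(t))$ we have
\begin{equation}\label{eq:nu}
\nu=ry'/y,\qquad-(\nu_t+\nu\nu_r)\varphi_r=-(y''/y)\,\mu r^2 .
\end{equation}

\begin{proposition}\label{prop:conv}
Let $u$ solve \eqref{eq:inh}, and let $\varphi$ be admissible, with $Q\geq2M^2$ outside a bounded set. Suppose that for some $\tau>0$ the function $\varphi^*(x,t)=\max_{|s-t|\leq\tau}\varphi(x,s)$ satisfies
\begin{equation}\label{eq:apriori}
\jb xe^{\varphi^*}u\in L^\infty L^2,\qquad\jb xe^{\varphi^*}F\in L^2L^2 .
\end{equation}
Then, with $C$ depending only on $M$,
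\begin{multline}\label{eq:conv}
\sup_t\|e^{\varphi(t)}u(t)\|^2\leq C\Big(\|e^{\varphi(0)}u(0)\|^2+\|e^{\varphi(1)}u(1)\|^2+\|e^\varphi F\|_{L^2L^2}^2\\
+\int_0^1\!\!\int(2M^2-Q)_+e^{2\varphi}|u|^2\,dx\,dt\Big).
\end{multline}
\end{proposition}

\begin{proof}
Assume first that $u$ is smooth in $t$ with values in $H^2_A$ and is supported in a fixed ball. Then $f=e^\varphi u$ solves $f_t=\mathcal Sf+\mathcal Af+G$, where
\[
\mathcal S=\varphi_t-iT_\varphi,\qquad\mathcal A=i(\Delta_A+\varphi_r^2),\qquad G=iVf+e^\varphi F .
\]
The operator $\mathcal S$ is symmetric and $\mathcal A$ is skew-symmetric. With $I=\|f\|^2$ and $D=\jb{\mathcal Sf,f}$, we have $I'=2D+2\Re\jb{G,f}$ and
\begin{align*}
D'&=\jb{\mathcal S_tf,f}+2\Re\jb{\mathcal Af,\mathcal Sf}+2\|\mathcal Sf\|^2+2\Re\jb{G,\mathcal Sf}\\
&\geq\jb{\mathcal S_tf,f}+2\Re\jb{\mathcal Af,\mathcal Sf}+\|\mathcal Sf\|^2-\|G\|^2 .
\end{align*}
Integration by parts gives
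\begin{align*}
\jb{\mathcal S_tf,f}&=\int\varphi_{tt}|f|^2+2\varphi_{rt}\Im(\bar ff_r),\\
2\Re\jb{\mathcal Af,\mathcal Sf}&=2\Re\jb{-\Delta_Af,T_\varphi f}+\int2\varphi_{rt}\Im(\bar ff_r)+4\varphi_{rr}\varphi_r^2|f|^2 .
\end{align*}
Since $\Psi$ is tangential and $\mu>0$, we can complete the square in the tangential part of $\nabla_Af$ in \eqref{eq:virial}. This yields
\[
2\Re\jb{-\Delta_Af,T_\varphi f}\geq\int4\varphi_{rr}|f_r|^2-(\Delta^2\varphi+\mu|\Psi|^2)|f|^2 .
\]
Put $g=f_r-\frac i2\nu f$. Then $\mathcal Sf=-i(2\varphi_rg+(\Delta\varphi)f)$ and $2\Re(\bar fg)=\partial_r|f|^2$, so
\[
\|\mathcal Sf\|^2=\int4\varphi_r^2|g|^2-\big((\Delta\varphi)^2+2\nabla\varphi\cdot\nabla\Delta\varphi\big)|f|^2 .
\]
Differentiating $\varphi_t+\nu\varphi_r=0$, we find
\[
\varphi_{rt}+\nu\varphi_{rr}=-\nu_r\varphi_r,\qquad\varphi_{tt}+2\nu\varphi_{rt}+\nu^2\varphi_{rr}=-(\nu_t+\nu\nu_r)\varphi_r .
\]
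Therefore
\[
4\varphi_{rr}|f_r|^2+4\varphi_{rt}\Im(\bar ff_r)+\varphi_{tt}|f|^2=4\varphi_{rr}|g|^2-4\nu_r\varphi_r\Im(\bar fg)-(\nu_t+\nu\nu_r)\varphi_r|f|^2 .
\]
By admissibility, $4(\varphi_r^2+\varphi_{rr})|g|^2-4\nu_r\varphi_r\Im(\bar fg)\geq-2\nu_r^2|f|^2$. Collecting terms, we obtain $D'\geq\int Q|f|^2-\|G\|^2$. Hence
\[
D'\geq-h,\qquad|I'-2D|\leq(2M+1)I+h,\qquad h:=2\|e^\varphi F\|^2+\int(2M^2-Q)_+|f|^2 .
\]
Fix $t_0$. If $D(t_0)\leq0$, then $D\leq\|h\|_{L^1}$ on $[0,t_0]$, and Gronwall's lemma gives $I(t_0)\leq e^{2M+1}(I(0)+3\|h\|_{L^1})$. If $D(t_0)\geq0$, then $D\geq-\|h\|_{L^1}$ on $[t_0,1]$, and the same bound holds with $I(1)$ in place of $I(0)$. This proves \eqref{eq:conv}, and the proof works on any subinterval of $[0,1]$.

In the general case, denote by a subscript $\eps<\tau$ the convolution in time alone with a mollifier supported in $[-\eps,\eps]$. On $[\eps,1-\eps]$ the weak form of the equation gives $i\Delta_Au_\eps=\partial_tu_\eps-(iVu+F)_\eps$. So $u_\eps$ is smooth in $t$ with values in $H^2_A$, and it solves \eqref{eq:inh} with source
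\[
F^\eps=F_\eps+i\big((Vu)_\eps-Vu_\eps\big).
\]
By \eqref{eq:apriori}, $e^\varphi u_\eps$ and $e^\varphi\Delta_Au_\eps$ are square integrable in $(x,t)$. By \eqref{eq:cacc}, so is $\jb x^{-1}e^\varphi\nabla_Au_\eps$. Hence $e^\varphi[\Delta_A,\chi_k]u_\eps\to0$ in $L^2_{x,t}$ as $k\to\infty$. Applying the first part to $\chi_ku_\eps$ and letting $k\to\infty$ gives \eqref{eq:conv} for $u_\eps$ on $[\eps,1-\eps]$.

Now let $\eps\to0$. Without weights, $u_\eps-u\to0$ in $L^\infty_tL^2_x$ and $F^\eps-F\to0$ in $L^2_{x,t}$. By \eqref{eq:apriori}, $\jb xe^\varphi u_\eps$ and $\jb xe^\varphi F^\eps$ are bounded in these spaces, uniformly in $\eps$. The extra factor $\jb x$ makes the tails uniformly small, so all the terms of \eqref{eq:conv} pass to the limit.
\end{proof}

\subsection{Spectral multipliers}\label{sec:spec}
This subsection is used only in Section \ref{sec:main}. Let $H=-\Delta_A+U(x)$, with $U\geq1$ bounded.

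The operator $\cos(s\sqrt H)$ enlarges supports by at most $|s|$. Indeed, if $z_{ss}+Hz=0$ with data in $H^2_A\times H^1_A$, then $\int\theta\,(|z_s|^2+|\nabla_Az|^2+U|z|^2)\,dx$ is nonincreasing for every bounded Lipschitz $\theta(x,s)$ with $\theta_s\leq-|\nabla\theta|$, and the claim follows by density. As in \cite{CGT}, we combine this with the formula
\begin{equation}\label{eq:cos}
m(\sqrt H)=\frac1{2\pi}\int\hat m(s)\cos(s\sqrt H)\,ds,\qquad m\in\mathcal C_0^\infty(\R)\ \text{even}.
\end{equation}
We call a weight $w\in\mathcal C^1(\R^n)$ \emph{$K$-tame} if $w>0$ and $|\nabla w|\leq Kw/\jb x$.

\begin{lemma}\label{lem:tame}
Let $w$ be $K$-tame and $\lambda\geq1$. For even $m\in\mathcal C_0^\infty(\R)$ and $g,wg\in L^2$,
\begin{equation}\label{eq:comm}
\|w\,m(\sqrt H/\lambda)g-m(\sqrt H/\lambda)(wg)\|\leq C\lambda^{-1}\|wg\| .
\end{equation}
If $w$ is bounded, $\lambda\geq\lambda_0$, and $g$ is in the range of $\mathbf 1_{[\lambda/2,2\lambda]}(\sqrt H)$, then
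\begin{equation}\label{eq:bern}
C^{-1}\lambda\|wg\|\leq\|w\nabla_Ag\|\leq C\lambda\|wg\| .
\end{equation}
The constants $C$ and $\lambda_0$ depend on $w$ only through $K$.
\end{lemma}

\begin{proof}
Integrating along segments gives $w(x)/w(x')\leq(1+|x-x'|)^{2K}$. Let $T=\cos(s\sqrt H)$ with $s>0$. If $g$ is supported in a cube of side $s$, and $w_0$ is the value of $w$ at its center, then
\[
(wTw^{-1}-T)g=\frac w{w_0}\,T\Big(\Big(\frac{w_0}w-1\Big)g\Big)+\Big(\frac w{w_0}-1\Big)Tg .
\]
This function is supported in the triple cube and has norm at most $Cs(1+s)^{4K}\|g\|$. Summing over a grid of cubes gives $\|wTw^{-1}-T\|\leq Cs(1+s)^{4K}$. Now \eqref{eq:comm} follows from \eqref{eq:cos} with $H$ replaced by $H/\lambda^2$.

Taking $m(\xi)=\xi^2$ on $[-2,2]$ in \eqref{eq:comm} gives $\|wHg\|\leq C\lambda^2\|wg\|$. With \eqref{eq:cacc}, this yields the upper bound in \eqref{eq:bern}. Taking $m=1$ on $[\frac12,2]$ and $m=0$ near $0$ gives
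\[
\|wg\|\leq C\lambda^{-1}\big(\|\sqrt H(wg)\|+\|wg\|\big)\leq C\lambda^{-1}\big(\|w\nabla_Ag\|+\|wg\|\big),
\]
which is the lower bound for large $\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:cond}}

We divide the proof into four steps.

\subsection{Step I: from polynomial to Gaussian decay}

\begin{lemma}\label{lem:poly}
There is $C_b$, depending only on $b$, such that the following holds for $N\geq C_b(1+M^2)$. Let $u$ solve \eqref{eq:inh}, with $\jb x^{N+1}u\in L^\infty L^2$ and $\jb x^{N+1}F\in L^2L^2$. Then
\begin{equation}\label{eq:poly}
\sup_t\|\jb x^Nu(t)\|\leq C\,\mathcal N_{\jb x^N}(u),
\end{equation}
with $C$ depending only on $n,N,M,\Psi$. If moreover $F=0$ and \eqref{eq:decay} holds, then $\sup_t\|e^{\eps|x|^2}u(t)\|<\infty$ for some $\eps>0$.
\end{lemma}

\begin{proof}
Let $\omega=(b+\pi)/2$, $\delta=(\omega^2-b^2)/2$ and $y(t)=\cos\omega(t-\frac12)$. Note that $y>0$ on $[0,1]$. Put $\rho=r/y$. For $R\geq1$ and $0\leq\eps\leq1$ let
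\[
\varphi=\frac N2\log(1+\rho^2)+\frac{\eps\rho^2}{1+\rho^2/R^2},\qquad\text{so that}\quad\mu=\frac1{y^2}\Big(\frac N{1+\rho^2}+\frac{2\eps}{(1+\rho^2/R^2)^2}\Big).
\]
We have
\[
\varphi_{rr}=\mu+r\mu_r\geq\mu-\frac{4\mu\rho^2}{1+\rho^2},\qquad\varphi_r^2=\mu\cdot\mu r^2\geq\frac{N\mu\rho^2}{1+\rho^2}.
\]
So $\varphi$ is admissible if $N\geq8$, and $\varphi_{rr}\geq-3\mu$. Also $|\partial_x^\gamma\mu|\leq C\mu\jb x^{-|\gamma|}$, whence $|E|\leq C(\mu+\mu^2)$. By \eqref{eq:Q}, \eqref{eq:nu} and \eqref{eq:Psi},
\[
Q\geq(\delta-12\mu^2)\mu r^2-C(\mu+\mu^2)-2\|y'/y\|_{L^\infty}^2,
\]
with $C$ independent of $N,\eps,R$.

If $\eps$ is small and $r\geq r_0$, where $r_0\geq1$ is large and independent of $R$, then $12\mu^2\leq\delta/2$ and $C(\mu+\mu^2)\leq1$. Moreover $\mu r^2\geq N/2$ there. Hence, for a suitable $C_b$,
\[
Q\geq\delta N/4-1-2\|y'/y\|^2_{L^\infty}\geq2M^2\qquad(r\geq r_0).
\]
For $r\leq r_0$, both $Q$ and $\varphi$ are bounded uniformly in $R$. Condition \eqref{eq:apriori} holds for each $R$. So Proposition \ref{prop:conv} applies, and the last term of \eqref{eq:conv} is at most $C\sup_t\|u(t)\|^2$.

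Taking $\eps=0$ gives \eqref{eq:poly}. If $F=0$ and \eqref{eq:decay} holds, then for small $\eps>0$ the right side of \eqref{eq:conv} is bounded uniformly in $R$. We let $R\to\infty$ and use $y\leq1$.
\end{proof}

In the rest of this section $u$ is as in Theorem \ref{thm:cond}, and $M=\|V\|_{L^\infty}$. We say that a function $a(t)$ is \emph{attained} if $\sup_t\|e^{a(t)|x|^2}u(t)\|<\infty$. By Lemma \ref{lem:poly}, some positive constant is attained.

\subsection{Step II: the continuity argument}
For positive $a(t)$ put
\[
\mathcal F(a):=a''-\frac{3a'^2}{2a}+32a^3-2b^2a .
\]
For $b=0$ this is the differential expression that appears in \cite{EKPV2}.

\begin{lemma}\label{lem:cont}
Let $(a_s)_{0\leq s\leq1}$ be positive smooth functions on $[0,1]$, depending continuously on $s$ in $\mathcal C^2([0,1])$. Suppose that for all $s$
\[
a_s(0)\leq\beta^{-2},\qquad a_s(1)\leq\alpha^{-2},\qquad\mathcal F(a_s)>0\ \text{ on }[0,1].
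\]
If $a_0$ is attained, then so is $a_1$.
\end{lemma}

\begin{proof}
It suffices to find $\eps>0$, independent of $s$, such that $a=a_s$ is attained whenever $a-\eps$ is. We can then go from $a_0$ to $a_1$ in finitely many steps.

For $R\geq1$ let
\[
\varphi=(a(t)-2\eps)r^2+\frac{2\eps r^2}{1+r^2/R^2},\qquad\mu=2a-4\eps+\frac{4\eps}{(1+r^2/R^2)^2}.
\]
The following estimates are uniform in $s$ and $R$, for small $\eps$. We have $\mu=2a+O(\eps)$, $r\mu_r=O(\eps)$ and $\varphi_{rr}=2a+O(\eps)>0$. So $\varphi$ is admissible, and $E=O(1)$. Since $\nu=-a'r/\mu$ and $\mu_t=2a'$,
\[
\nu_r=-\frac{a'}{2a}+O(\eps),\qquad-(\nu_t+\nu\nu_r)\varphi_r=\Big(a''-\frac{3a'^2}{2a}+O(\eps)\Big)r^2 .
\]
Also $4\varphi_{rr}\varphi_r^2=(32a^3+O(\eps))r^2$. With \eqref{eq:Psi}, this gives
\[
Q\geq(\mathcal F(a)-C\eps)r^2-C_\eps .
\]
By compactness we can fix $\eps$ so that $Q\geq2M^2$ outside a ball independent of $s$ and $R$.

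Suppose that $a-\eps$ is attained. Since $\varphi\leq(a-2\eps)r^2+2\eps R^2$, condition \eqref{eq:apriori} holds for each $R$ if $\tau$ is small. Since $\varphi\leq ar^2$, the right side of \eqref{eq:conv} is bounded uniformly in $R$, by \eqref{eq:decay}. Letting $R\to\infty$ shows that $a$ is attained.
\end{proof}

\subsection{Step III: a family of rates that blows up}
By \eqref{eq:range} we can choose $\omega\in(b,\pi)$ with $\kappa:=\alpha\beta\omega/\sin\omega<4$. For $0\leq\theta<\pi$ define
\begin{equation}\label{eq:zeta}
\zeta_\theta(t)=\frac{\beta\sin\omega(1-t)+e^{i\theta}\alpha\sin\omega t}{\sin\omega},\qquad y_\theta=|\zeta_\theta| .
\end{equation}
Then $y_\theta>0$ on $[0,1]$, $y_\theta(0)=\beta$ and $y_\theta(1)=\alpha$. We have $\zeta_\theta''=-\omega^2\zeta_\theta$ and $\Im(\bar\zeta_\theta\zeta_\theta')=\kappa\sin\theta$. In polar coordinates this gives
\begin{equation}\label{eq:ermakov}
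y_\theta''+\omega^2y_\theta=\kappa^2\sin^2\theta\;y_\theta^{-3}.
\end{equation}
Consequently, for $\sigma>0$,
\[
\mathcal F(\sigma y_\theta^{-2})=2\sigma y_\theta^{-2}\big(\omega^2-b^2+(16\sigma^2-\kappa^2\sin^2\theta)\,y_\theta^{-4}\big).
\]
This is positive if $\theta=0$ or if $\sigma=1$. By Step I, $\sigma y_0^{-2}$ is attained for small $\sigma$. We apply Lemma \ref{lem:cont}, first raising $\sigma$ to $1$ with $\theta=0$, and then increasing $\theta$. It follows that $y_\theta^{-2}$ is attained for every $\theta\in[0,\pi)$.

\subsection{Step IV: conclusion of the proof}
It remains to make the last statement quantitative. Fix $\sigma\in(\kappa/4,1)$, write $y=y_\theta$, and take the admissible weight $\varphi=\sigma r^2/y^2$. Condition \eqref{eq:apriori} holds by Step III, because $\sigma<1$. By \eqref{eq:Q}, \eqref{eq:nu} and \eqref{eq:ermakov},
\[
Q=2\varphi\Big(\omega^2+\frac{16\sigma^2-\kappa^2\sin^2\theta}{y^4}\Big)-\frac{2\sigma|\Psi|^2}{y^2}-\frac{2y'^2}{y^2}-\frac{4n^2\sigma^2}{y^4}.
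\]
Now $|\Psi|^2\leq\omega^2r^2+C$, and $y$ and $|y'|$ are bounded uniformly in $\theta$. Hence $Q-2M^2\geq y^{-4}(c\varphi-C)$, with $c,C>0$ independent of $\theta$. In particular $(2M^2-Q)_+e^{2\varphi}\leq Cy^{-4}$, with a new constant.

Let $m_\theta=y_\theta(t_\theta)$ be the minimum of $y_\theta$ on $[0,1]$. Proposition \ref{prop:conv} gives, for every $\rho>0$,
\[
e^{2\sigma\rho^2/m_\theta^2}\int_{|x|>\rho}|u(x,t_\theta)|^2\,dx\leq C(1+m_\theta^{-4}).
\]
The function $\zeta_\pi$ is real and changes sign, so $m_\theta\to0$ as $\theta\to\pi$. Along a subsequence, $t_\theta\to t_*$. By continuity in $L^2$, $u(t_*)=0$ on $\{|x|>\rho\}$ for every $\rho>0$. Thus $u(t_*)=0$, and so $u\equiv0$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We show that $u$ has moments of all orders. Multiply $u$ by $e^{-it(1+\|V_1\|_{L^\infty})}$ and put $U=1+\|V_1\|_{L^\infty}-V_1$. With $H$ as in Section \ref{sec:spec}, the equation becomes
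\begin{equation}\label{eq:H}
\partial_tu=-iHu+F,
\end{equation}
where $F=iV_2u$. Fix any $N\geq C_b(1+\|U\|_{L^\infty}^2)$. For $R\geq1$ define the bounded weights
\[
w_R(x)=\jb x^N\jb{x/R}^{-N}.
\]
They are $N$-tame and comparable to $\min(\jb x,R)^N$, and they satisfy $1\leq w_R\leq\min(\jb x,R)^N$. The next result is a version of \eqref{eq:poly} that needs no a priori decay.

\begin{proposition}\label{prop:trunc}
There are $C$ and $R_0$ such that, for all $R\geq R_0$ and all $F\in L^2L^2$, every solution of \eqref{eq:H} satisfies $\sup_t\|w_Ru(t)\|\leq C\,\mathcal N_{w_R}(u)$.
\end{proposition}

We prove it in three steps. Constants may depend on $n,N,\Psi,U$, but not on $R$ or on the frequency $\lambda$.

\subsection{Step I: low frequencies}
Let $\lambda\geq1$. Let $v$ solve \eqref{eq:H}, with $v(0)$ and the source $F(t)$ in the range of $\mathbf 1_{[0,2\lambda]}(\sqrt H)$. We claim that
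\begin{equation}\label{eq:low}
\sup_t\|w_\lambda v(t)\|\leq C\mathcal N,\qquad\mathcal N:=\mathcal N_{w_\lambda}(v).
\end{equation}
Let $\Pi=m(\sqrt H/\lambda)$, where $m\in\mathcal C_0^\infty(-3,3)$ is even and equals $1$ on $[-2,2]$. Split $v=v_1+v_2$, where $v_1$ has datum $\Pi\mathbf 1_{r\leq\lambda}v(0)$ and source $\Pi\mathbf 1_{r\leq\lambda}F$. Then $v_2$ has datum $\Pi\mathbf 1_{r>\lambda}v(0)$ and source $\Pi\mathbf 1_{r>\lambda}F$. Since $w_\lambda\geq c\lambda^N$ for $r>\lambda$,
\begin{equation}\label{eq:v2}
\sup_t\|w_\lambda v_2(t)\|\leq\lambda^N\sup_t\|v_2(t)\|\leq C\mathcal N .
\end{equation}

For $0\leq t\leq1$, the Fourier transform of $e^{-it\xi^2}m(\xi/\lambda)$ is
\[
\lambda\int e^{-i\lambda(s\xi+t\lambda\xi^2)}m(\xi)\,d\xi .
\]
If $|s|\geq7\lambda$, then $|s+2t\lambda\xi|\geq|s|/7$ on the support of $m$. Repeated integration by parts bounds this Fourier transform by $C_j|s|^{-j}$ for every $j$. By \eqref{eq:cos} and finite speed of propagation,
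\[
\|\mathbf 1_{r>\rho}\,e^{-itH}\Pi\,\mathbf 1_{r\leq\lambda}\|_{L^2\to L^2}\leq C_j\rho^{-j}\qquad(\rho\geq8\lambda).
\]
Duhamel's formula then gives $\sup_t\|\jb x^{N+1}v_1(t)\|_{L^2(r>8\lambda)}\leq C\mathcal N$.

For $r\leq8\lambda$ we have $\jb x^N\leq Cw_\lambda$. Using \eqref{eq:v2} and $v_1=v-v_2$, we get $\|\jb x^Nv_1(1)\|\leq C\mathcal N$. By \eqref{eq:comm}, $\|\jb x^N\Pi\mathbf 1_{r\leq\lambda}g\|\leq C\|w_\lambda g\|$, which controls the datum and the source of $v_1$. The source also lies in $L^2L^2$ after multiplication by $\jb x^{N+1}$. So \eqref{eq:poly} applies to $v_1$ and gives $\sup_t\|\jb x^Nv_1(t)\|\leq C\mathcal N$. Together with \eqref{eq:v2}, this proves \eqref{eq:low}.

\subsection{Step II: high frequencies}
Let $\lambda\geq R\geq R_0$ and $w=w_R$. Let $v$ solve \eqref{eq:H}, with $v(0)$ and $F(t)$ in the range of $\mathbf 1_{[\lambda/2,2\lambda]}(\sqrt H)$. We claim that
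\begin{equation}\label{eq:high}
\sup_t\|wv(t)\|\leq C\mathcal N,\qquad\mathcal N:=\mathcal N_w(v).
\end{equation}
Let $L=\delta\lambda$, where $\delta\in(0,1)$ will be fixed below, and take $R_0\geq\max(2,\lambda_0,1/\delta)$. Then $L\geq1$. We have $w_\lambda\leq(\lambda/R)^Nw$ everywhere, and $w_\lambda\geq c_\delta(\lambda/R)^Nw$ for $r\geq L$. So \eqref{eq:low} gives
\begin{equation}\label{eq:far}
\sup_t\|wv(t)\|_{L^2(r\geq L)}\leq C_\delta\,\mathcal N .
\end{equation}

In the region $r\leq L$ we use a Morawetz estimate. Define a radial function $\psi$ and a weight $\sigma$ by
\[
\psi_r=w^2\Big(\frac r{\jb r}+\frac{r/L}{\jb{r/L}}\Big),\qquad\sigma=\frac1{\jb r\jb{r/R}^2}+\frac1{L\jb{r/L}^3}.
\]
Since $R\geq2$, the quantity $w_r/w=Nr(R^2-1)(1+r^2)^{-1}(R^2+r^2)^{-1}$ is comparable to $r\jb r^{-2}\jb{r/R}^{-2}$. It follows that, with constants independent of $\delta$,
\begin{gather*}
\psi_{rr}\geq cw^2\sigma,\qquad w^2\sigma\leq\psi_r/r\leq2w^2/\jb r,\qquad|\nabla w|\leq C\sigma w,\\
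|\partial^\gamma\psi|\leq Cw^2\quad(1\leq|\gamma|\leq4).
\end{gather*}
In particular $D^2\psi\geq cw^2\sigma\,\mathrm{Id}$ and $(\psi_r/r)|\Psi|\leq Cw^2$. The weight $w\sqrt\sigma$ is bounded, and it is tame with a constant depending only on $N$. So \eqref{eq:bern} holds for both $w$ and $w\sqrt\sigma$.

The spectral localization gives $v\in H^1([0,1];H^2_A)$. Let $\mathcal M(t)=\jb{-iT_\psi v,v}$. By \eqref{eq:bern}, $\|w^{-1}T_\psi v\|\leq C\lambda\|wv\|$, and so $|\mathcal M|\leq C\lambda\|wv\|^2$. By \eqref{eq:virial} and \eqref{eq:bern},
\begin{align*}
\mathcal M'&=2\Re\jb{-\Delta_Av,T_\psi v}+2\Re\jb{F-iUv,-iT_\psi v}\\
&\geq c\lambda^2\|w\sqrt\sigma\,v\|^2-C\lambda\big(\|wv\|^2+\|wF\|^2\big).
\end{align*}
Put $X=\lambda\int_0^1\|w\sqrt\sigma\,v\|^2dt$ and $Y=\int_0^1\|wv\|^2dt$. Both are finite. Integrating in time gives $X\leq C(\mathcal N^2+Y)$, with $C$ independent of $\delta$.

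For $r\leq L$ we have $\lambda\sigma\geq1/(3\delta)$. So \eqref{eq:far} gives $Y\leq3\delta X+C_\delta\mathcal N^2$. Fixing $\delta$ small, we obtain $X+Y\leq C\mathcal N^2$. Finally, by \eqref{eq:bern} again,
\[
\frac d{dt}\|wv\|^2\leq4\int w|\nabla w||v||\nabla_Av|+2\|wv\|\|wF\|\leq C\lambda\|w\sqrt\sigma\,v\|^2+\|wv\|^2+\|wF\|^2 .
\]
Integrating in time proves \eqref{eq:high}.

\subsection{Step III: summation}
Choose real even $m_0,m_1\in\mathcal C_0^\infty(\R)$, supported in $\{|\xi|\leq2\}$ and $\{\frac12\leq|\xi|\leq2\}$ respectively, with
\[
m_0(\xi)^2+\sum_{j\geq1}m_1(2^{-j}\xi)^2=1 .
\]
Let $P_0=m_0(\sqrt H/R)$ and $P_j=m_1(\sqrt H/(2^jR))$ for $j\geq1$. Then $\sum_j\|P_jg\|^2=\|g\|^2$, and \eqref{eq:comm} gives
\[
\Big|\Big(\sum_j\|w_RP_jg\|^2\Big)^{1/2}-\|w_Rg\|\Big|\leq CR^{-1}\|w_Rg\| .
\]
So the two norms are uniformly equivalent if $R_0$ is large. The function $P_ju$ solves \eqref{eq:H} with source $P_jF$. We apply \eqref{eq:low} to $P_0u$, and \eqref{eq:high} to $P_ju$ for $j\geq1$:
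\[
\|w_Ru(t)\|^2\leq C\sum_j\|w_RP_ju(t)\|^2\leq C\sum_j\mathcal N_{w_R}(P_ju)^2\leq C\,\mathcal N_{w_R}(u)^2 .
\]
This proves Proposition \ref{prop:trunc}. \qed

\subsection{Step IV: conclusion of the proof}
Let $u$ be as in Theorem \ref{thm:main}, and let $S_R=\sup_t\|w_Ru(t)\|$, which is finite. By Proposition \ref{prop:trunc} and \eqref{eq:decay}, for every $\rho>0$,
\[
S_R\leq C'+C\|w_RV_2u\|_{L^2L^2}\leq C'_\rho+C\Big(\int_0^1\|V_2(\cdot,t)\|^2_{L^\infty(r>\rho)}\,dt\Big)^{1/2}S_R .
\]
Here $C'$ and $C'_\rho$ do not depend on $R$. Since $V_2$ is bounded, \eqref{eq:V2} lets us choose $\rho$ so that the last term is at most $S_R/2$. Letting $R\to\infty$ gives $\sup_t\|\jb x^Nu(t)\|<\infty$. As $N$ can be taken arbitrarily large, Theorem \ref{thm:cond} applies, and $u\equiv0$. \qed

\section{Proof of Theorem \ref{thm:sharp}}

\subsection{Proof of (i) and (ii)}
Let
\[
A(x)=\frac b2\,\frac{|x|}{\sqrt{x_1^2+x_2^2}}\,(-x_2,x_1,0,\dots,0),
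\]
with $A=0$ where $x_1=x_2=0$. For even $n$ one may take instead $A=\frac b2(-x_2,x_1,\dots,-x_n,x_{n-1})$. In both cases \eqref{eq:A} holds with $A_0=0$ and $\Psi=2A$, and $|\Psi|=b|x|$ a.e. Also $\operatorname{div}A=0$ in the sense of distributions. Hence $\Delta_A=\Delta-b^2r^2/4$ on radial Schwartz functions.

For (i), let $\zeta$ be given by \eqref{eq:zeta} with $\theta=\pi/2$ and $\omega=b$. If $b=0$, this means $\zeta=\beta(1-t)+i\alpha t$. The function $\gamma=\zeta'/\zeta$ satisfies $\gamma'+\gamma^2=-b^2$. Put
\[
u=\zeta^{n/2}\jb x^{-n}e^{i\gamma r^2/4}.
\]
A direct computation gives
\[
(i\partial_t+\Delta-b^2r^2/4)u=\big(in\gamma\jb x^{-2}+\jb x^n\Delta\jb x^{-n}\big)u .
\]
So $u$ solves \eqref{eq:main} with $V=O(\jb x^{-2})$. Moreover
\[
\Im\gamma=\frac{\alpha\beta b}{|\zeta|^2\sin b}\geq\frac4{|\zeta|^2},\qquad|\zeta(0)|=\beta,\quad|\zeta(1)|=\alpha .
\]
Since $\jb x^{-n}\in L^2$, \eqref{eq:decay} holds.

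For (ii), take $b=\pi$ and a nonzero radial $u(0)\in\mathcal C_0^\infty$. The eigenvalues of $-\Delta+\pi^2r^2/4$ on radial functions are $2\pi j+\pi n/2$, with $j=0,1,2,\dots$ Hence $u(1)=e^{-i\pi n/2}u(0)$.

\subsection{Proof of (iii)}
We glue an outgoing free wave to an incoming one, and then correct the result so that the error is divisible by the solution. Passing from one solution to another by means of a bounded complex potential is the idea of Meshkov's stationary example \cite{M}. Write $P=i\partial_t+\Delta$ and $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$.

\emph{The two waves.} Fix $N>k+n+2$, and let $\hat K(\xi)=\jb\xi^{-N}$. Let $\phi\neq0$ be a smooth radial function, supported in the unit ball, with $\hat\phi\geq0$. Put
\[
g=i^{n/2}e^{-i|x|^2/2}\phi K,\qquad u_+(t)=e^{it\Delta}g,\qquad u_-(t)=\overline{u_+(1-t)}.
\]
Both $u_\pm$ are radial and solve $Pu_\pm=0$. Since $g\in H^k$ has compact support, $\sup_{0\leq t\leq1}\|\jb x^ku_\pm(t)\|<\infty$.

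Let $\phi_t=e^{i(\frac1{4t}-\frac12)|x|^2}\phi$. The formula for the free propagator gives $u_+=e^{ir^2/4t}q(x,t)$, where
\[
q(x,t)=(4\pi t)^{-n/2}(2\pi)^{-n}\big(\widehat{\phi_t}*\jb\cdot^{-N}\big)\Big(\frac x{2t}\Big).
\]
Thus $|\partial_t^j\partial_x^\gamma q|\leq C_{j,\gamma}\jb x^{-N-|\gamma|}$ for $\frac14\leq t\leq\frac34$. Since $\phi_{1/2}=\phi$, the function $q(x,\frac12)$ is real and at least $c\jb x^{-N}$. It follows that $|u_\pm|\geq c\jb x^{-N}$ for $t$ near $\frac12$.

\emph{Nondegeneracy.} We claim that there is a closed interval $J$ centered at $\frac12$ such that, for all $\eta\in[0,1]$, the function $z=\eta u_++(1-\eta)u_-$ satisfies
\begin{equation}\label{eq:nondeg}
|z|+\jb x^{-1}|z_r|\geq c\jb x^{-N}\qquad\text{on }\R^n\times J,
\end{equation}
with $c$ independent of $\eta$. Indeed,
\[
z_r=\frac{ir}2\Big(\frac{\eta u_+}t-\frac{(1-\eta)u_-}{1-t}\Big)+O(\jb x^{-N-1}).
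\]
The linear forms $X+Y$ and $X/t-Y/(1-t)$ are independent, and $|\eta u_+|+|(1-\eta)u_-|\geq c\jb x^{-N}$. This gives \eqref{eq:nondeg} for $r\geq r_0$ and $t$ near $\frac12$. At $t=\frac12$ we have $\Re z=q(x,\frac12)\cos(r^2/2)$, which has only simple zeros in $r$. So $(z,z_r)\neq(0,0)$ at that time. By compactness, \eqref{eq:nondeg} also holds for $r\leq r_0$ if $J$ is short enough.

\emph{The correction.} Choose a smooth $\eta:[0,1]\to[0,1]$ with $\eta(0)=1$, $\eta(1)=0$, and $\eta'$ supported in the interior of $J$. Let $z=\eta(t)u_++(1-\eta(t))u_-$, so that
\[
F:=Pz=i\eta'(u_+-u_-).
\]
Denote by $\Sigma^p$ the class of smooth functions $f$ on $\R^n\times J$ such that
\[
|\partial_t^j\partial_x^\gamma f|\leq C_{j,\gamma}\jb x^{p+2j+|\gamma|}\qquad\text{for all }j,\gamma .
\]
Then $\Sigma^p\Sigma^{p'}\subset\Sigma^{p+p'}$, and $z,F\in\Sigma^{-N}$. Define, with the bilinear dot product,
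\[
m=\nabla z\cdot\nabla z=z_r^2,\qquad d=|m|^2+\jb x^4|z|^4,\qquad\ell=-\frac{F\,\bar m}{2d},\qquad h=\ell z .
\]
We have $m\in\Sigma^{2-2N}$ and $d\in\Sigma^{4-4N}$. By \eqref{eq:nondeg}, $d\geq c\jb x^{4-4N}$. Hence $1/d\in\Sigma^{4N-4}$, $\ell\in\Sigma^{N-2}$ and $h\in\Sigma^{-2}$. Extend $h$ by zero for $t\notin J$, and set
\[
u:=ze^h .
\]
On $\R^n\times J$,
\[
Pu=e^h\big(F+2\ell m\big)+u\big(2\nabla\ell\cdot\nabla z+Ph+\nabla h\cdot\nabla h\big),\qquad F+2\ell m=\frac{F\jb x^4|z|^4}d .
\]
Therefore $Pu+Vu=0$, with
\[
V=-\frac{F\jb x^4|z|^2\bar z}d-2\nabla\ell\cdot\nabla z-Ph-\nabla h\cdot\nabla h .
\]
Each of the four terms lies in $\Sigma^0$ and vanishes for $t\notin\operatorname{supp}\eta'$. So $V$, extended by zero, is smooth and bounded.

For $t\in J$ the function $u$ belongs to $\Sigma^{-N}$, and it is a strong $L^2$ solution of \eqref{eq:main}. It equals $u_+$ before the support of $\eta'$ and $u_-$ after it. In particular $u(0)=g\neq0$ and $u(1)=\bar g$ are supported in the unit ball. Finally $|u|\leq C(|u_+|+|u_-|)$, which gives the bound on $\|\jb x^ku(t)\|$. \qed

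\end{document}
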